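\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\bC}{\mathbf C}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[The redundancy of patterns]{Independent Process Approximations for the Redundancy of Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

{\small
A sample of size $n$ from an unknown discrete distribution determines a partition of $\{1,\dots,n\}$, its pattern, whose blocks are the sets of equal observations. The redundancy of patterns is the price, in code length or in logarithmic prediction loss, of not knowing the distribution. Its order of growth has been known only up to a power of $\log n$.

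We prove that the worst-case redundancy is asymptotic to $\hat c\,n^{1/3}$ and the average redundancy to $\bar c\,n^{1/3}$, with $0<\bar c<\hat c<\infty$. The constants are given by the free energy of a system of points on the line, observed without labels and with Gaussian errors. We also prove that the largest number of distributions that can be told apart from the pattern is $\exp((\bar c+o(1))n^{1/3})$. The proofs represent the sample as an independent process subject to conditioning, and then bound the cost of removing the conditioning.

\medskip
\noindent Keywords: random partitions, patterns, profiles, universal coding, Poisson process, permanents, channel capacity

\noindent MSC classification: 60C05, 94A29, 62B10
}

\tableofcontents

\section{Introduction}\label{s1}

Take $n$ independent observations from a probability distribution $p$ on a countable set, and record only which of them are equal. The record is a random partition of $\{1,\dots,n\}$, called the {\it pattern} of the sample. Its component structure
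\[
\bC(n)=(C_1(n),\dots,C_n(n)),
\]
in which $C_i(n)$ counts the values seen exactly $i$ times, is called the {\it profile}. Write $P_{n,p}$ for the law of the profile. Whatever $p$ may be, all patterns with a given profile are equally likely, so the pattern and the profile carry the same information about $p$.

How well can a single law $Q$ imitate all the laws $P_{n,p}$? The two standard measures are the {\it worst-case redundancy} and the {\it average redundancy},
\begin{align*}
\hat R_n&=\min_Q\ \sup_p\ \max_a\ \log\frac{P_{n,p}(a)}{Q(a)},\\
\bar R_n&=\min_Q\ \sup_p\ \sum_a P_{n,p}(a)\log\frac{P_{n,p}(a)}{Q(a)} .
\end{align*}
Both are unchanged if profiles are replaced by patterns. They measure the excess length of the best code for patterns when neither the distribution nor the size of the alphabet is known.

In Section \ref{s5} we prove that there are finite constants $\hat c$ and $\bar c$ with
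\begin{equation}\label{main}
\hat R_n\sim\hat c\,n^{1/3},\qquad \bar R_n\sim\bar c\,n^{1/3},
\end{equation}
and that
\begin{equation}\label{consts}
\tfrac32e^{-1/3}\le\bar c<\hat c,\qquad \hat c\ge\tfrac32\,\zeta(2)^{2/3}=2.09\ldots .
\end{equation}
The constants are identified by formulas (\ref{FL}), (\ref{Jdef}) and (\ref{cdef}) below; we do not have closed forms for them. In Section \ref{s6} we show that $\bar c$ also determines how many distributions can be distinguished by a test that ignores the names of the observed values.

The method shares a viewpoint with Arratia and Tavar\'e (1994). They treat a combinatorial process as an independent process conditioned on a weighted sum, tune a free parameter, and in some cases simply overpower the conditioning. Conditioning appears here at two levels. First, the counts of the different values are independent Poisson variables conditioned on their sum. Second, a given list of $N$ Poisson means, taken in random order, is a sequence of independent draws from the list, conditioned on each entry being drawn once. The second conditioning event has probability about $e^{-N}$, which is far too small to give away. The main estimate, in Section \ref{s3}, shows that for nearby means it can be removed at the cost of only a power of $N$.

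The coding of patterns was studied by \AA berg, Shtarkov and Smeets (1997). Orlitsky, Santhanam and Zhang (2003, 2004) connected it with Good--Turing estimation, and showed by counting profiles that $\hat R_n\le\pi\sqrt{2n/3}$. The lower bound $\hat R_n\ge(\frac32+o(1))n^{1/3}$ is found in Orlitsky and Santhanam (2004) and Jevti\'c, Orlitsky and Santhanam (2005). By (\ref{consts}), the constant $\frac32$ is not sharp. Lower bounds for $\bar R_n$ were given by Shamir (2006) and Garivier (2009).

Acharya, Das and Orlitsky (2012) proved that $\bar R_n$ is at least a constant multiple of $n^{1/3}$, and that the exponent $1/3$ is correct. The best upper bounds known to us are those of Acharya, Das, Jafarpour, Orlitsky and Suresh (2013),
\[
\bar R_n=O\big(n^{1/3}(\log n)^{4/3}\big),\qquad \hat R_n=O\big(n^{1/3}(\log n)^4\big).
\]
These two papers use Poisson sampling, split the means into ranges, and add the redundancies of the ranges. We follow them in this.

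Randomly permuted product measures were compared with independent ones by Han and Niles-Weed (2024), in the $\chi^2$ sense. Permanent approximations were applied to profile probabilities by Anari, Charikar, Shiragur and Sidford (2021). The comparison we need is a pointwise one. We obtain it from the inequality of Br\`egman (1973), extended by convexity in the manner of Soules (2003).

\subsection{Notation}

Logarithms are natural, and $\varphi$ is the standard normal density. A hat refers to the worst case and a bar to the average case. A statement about $d,r,R,G,F,J$ or $c$ with no accent is made for both cases. We identify a profile $a=(a_1,a_2,\dots)$ with a finite multiset of positive integers, and put $|a|=\sum ia_i$. Entropy and mutual information are denoted by $H$ and $I$.

For densities $f_1,\dots,f_N$ with respect to a common measure, let
\[
\Sym(f_1,\dots,f_N)(y)=\frac1{N!}\sum_{\sigma\in S_N}\prod_{j=1}^Nf_{\sigma(j)}(y_j).
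\]
This is the density of independent observations from $f_1,\dots,f_N$, listed in random order.

\section{Redundancy and the conditioning relation}\label{s2}

\subsection{Redundancy in general}

For probability measures $P\ll Q$, put
\[
\hat d(P,Q)=\log\operatorname{ess\,sup}\frac{dP}{dQ},\qquad
\bar d(P,Q)=\int\log\frac{dP}{dQ}\,dP,
\]
and put $d(P,Q)=\infty$ otherwise. Then $\bar d\le\hat d$. Both divergences add over products, and neither increases when a Markov kernel is applied to $P$ and $Q$. If $Q\ge qQ'$ for a constant $q>0$, then $d(P,Q)\le d(P,Q')-\log q$.

The redundancy of a class $\mathcal P$ is $r(\mathcal P)=\inf_Q\sup_{P\in\mathcal P}d(P,Q)$. The properties above give three rules.
\begin{itemize}
\item[(R1)] Applying a fixed Markov kernel to a class does not increase $r$.
\item[(R2)] The class of products $P\otimes P'$, with $P\in\mathcal P$ and $P'\in\mathcal P'$, has redundancy at most $r(\mathcal P)+r(\mathcal P')$.
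\item[(R3)] $\exp r(\bigcup_j\mathcal P_j)\le\sum_j\exp r(\mathcal P_j)$.
\end{itemize}
By (R1), a multiset of observations and the same observations in random order give the same redundancy. Also by (R1), $R_n$ is nondecreasing, since a randomly chosen observation can be deleted from a profile.

We use two classical facts. For a class with densities $f_\theta$, Shtarkov (1987) observed that
\begin{equation}\label{shtarkov}
\hat r=\log\int\sup_\theta f_\theta ,
\end{equation}
the optimal $Q$ having density proportional to $\sup_\theta f_\theta$. For any class, the redundancy--capacity theorem (Kemperman, 1974) states that $\bar r$ is the supremum, over finitely supported priors, of the mutual information between the member of the class and the observation. If $\bar r$ is finite, an optimal $Q$ exists. For every prior and every $Q$, the mutual information is at most the prior mean of $\bar d(P,Q)$.

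\begin{lemma}\label{cont}
Let $\{f_\theta\}$ and $\{g_\theta\}$ be classes of densities with finite redundancies, and suppose that $\epsilon=\int\sup_\theta|f_\theta-g_\theta|$ lies in $(0,1/e]$. Then their redundancies differ by at most $\epsilon\log(1/\epsilon)-\log(1-\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
In the worst case the two integrals in (\ref{shtarkov}) are at least $1$ and differ by at most $\epsilon$.

In the average case, let $q$ be an optimal density for $\{f_\theta\}$. Put $E=\sup_\theta|f_\theta-g_\theta|$ and $q'=(1-\sqrt\epsilon)q+E/\sqrt\epsilon$, which is a density. Fix $\theta$, drop it from the notation, and let $u=\min(f,g)$. The log-sum inequality gives
\[
g\log\frac g{q'}\le u\log\frac u{(1-\sqrt\epsilon)q}+(g-u)\log\frac{(g-u)\sqrt\epsilon}{E},
\]
and the last term is at most $0$. Next,
\[
u\log\frac uq\le f\log\frac fq-(f-u)\log\frac{f-u}q .
\]
By Jensen's inequality, $\int(f-u)\log((f-u)/q)\ge t\log t$, where $t=\int(f-u)\le\epsilon$. Integrating gives the bound in one direction, and the hypothesis is symmetric.
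\end{proof}

\subsection{Independent counts conditioned on their sum}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a finite or infinite list of positive {\it rates}, possibly empty, with finite sum $|\lambda|$. Let the $Y_i$ be independent and Poisson with means $\lambda_i$. Put
\[
Z_j=\#\{i:Y_i=j\},\qquad \bZ=(Z_1,Z_2,\dots),\qquad T=\sum_jjZ_j,
\]
and write $P_\lambda$ for the law of $\bZ$. With $p=\lambda/|\lambda|$, the profile $\bC(n)$ has the law of $\bZ$ given $T=n$. That is,
\begin{equation}\label{cond}
P_\lambda(a)=e^{-|\lambda|}\frac{|\lambda|^n}{n!}\,P_{n,p}(a)\qquad\text{if }|a|=n .
\end{equation}

We replace the constraint on the sample size by a charge of $\eta>0$ per unit of rate, and define
\[
G(\eta)=\inf_Q\ \sup_\lambda\ \{d(P_\lambda,Q)-\eta|\lambda|\}.
\]
As in (\ref{shtarkov}),
\begin{equation}\label{Ghat}
\exp\hat G(\eta)=\sum_a\sup_\lambda e^{-\eta|\lambda|}P_\lambda(a).
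\end{equation}
For any finitely supported random list $\Lambda$ of rates,
\begin{equation}\label{Gbar}
\bar G(\eta)\ge I(\Lambda;\bZ)-\eta\,\BE|\Lambda| .
\end{equation}
The next theorem is a Tauberian statement of the type studied by Kohlbecker (1958).

\begin{theorem}\label{transfer}
If $G(\eta)\sim J\eta^{-1/2}$ as $\eta\to0$, with $0<J<\infty$, then $R_n\sim3(J/2)^{2/3}n^{1/3}$.
\end{theorem}

\begin{proof}
Put $R_0=0$. We first prove the two inequalities
\begin{gather}
G(\eta)\le\log\sum_{m\ge0}(1+\eta)^{-m}e^{R_m},\label{t1}\\
(1-2n^{-1/3})R_n\le G(\eta)+\eta(n+n^{2/3})+\log(e\sqrt n).\label{t2}
\end{gather}
In the worst case, (\ref{cond}) and (\ref{Ghat}) give the identity
\[
\exp\hat G(\eta)=\sum_m(1+\eta)^{-m}\frac{m^me^{-m}}{m!}\,e^{\hat R_m}.
\]
Both inequalities follow, since $1/(e\sqrt m)\le m^me^{-m}/m!\le1$ for $m\ge1$.

In the average case, let $Q_m$ be optimal for sample size $m$. Take $Q=\sum q_mQ_m$, with $q_m$ proportional to $e^{\bar R_m-\eta m}$; these weights are summable because $\bar R_m=O(\sqrt m)$. By (\ref{cond}),
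\[
\bar d(P_\lambda,Q)\le\BE(\bar R_T-\log q_T)=\eta|\lambda|+\log\sum_me^{\bar R_m-\eta m},
\]
which gives (\ref{t1}). For (\ref{t2}), take any finitely supported prior for $p$, and put $\Lambda=(n+n^{2/3})p$. Then $T$ is independent of $p$, and $\BP(T<n)\le2n^{-1/3}$ by Chebyshev's inequality. Hence
\[
I(p;\bZ)=\sum_m\BP(T=m)\,I(p;\bC(m))\ge(1-2n^{-1/3})\,I(p;\bC(n)).
\]
Now use (\ref{Gbar}) and optimize the prior.

Put $c=3(J/2)^{2/3}$. The maximum of $cm^{1/3}-\eta m$ over real $m>0$ is $J\eta^{-1/2}$, and it is attained only at $m=(J/2)\eta^{-3/2}$. Taking $\eta=(J/2n)^{2/3}$ in (\ref{t2}) gives
\begin{equation}\label{t3}
R_n\le(c+o(1))n^{1/3}.
\end{equation}
It follows that, for a large constant $K$, the terms of (\ref{t1}) with $m>K\eta^{-3/2}$ have bounded sum. So there is an integer $m=m(\eta)\le K\eta^{-3/2}$ with
\[
R_m-\eta m\ge(J-o(1))\eta^{-1/2}.
\]
By (\ref{t3}) and the uniqueness of the maximizer, $m(\eta)\sim(J/2)\eta^{-3/2}$ and $R_{m(\eta)}\sim c\,m(\eta)^{1/3}$. Given $\epsilon>0$, choose $\eta$ with $(J/2)\eta^{-3/2}=(1-\epsilon)n$. For large $n$ we have $R_n\ge R_{m(\eta)}$, so $\liminf R_n/n^{1/3}\ge c(1-\epsilon)^{1/3}$.
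\end{proof}

\subsection{A heuristic for the scale}

This paragraph is motivation only. A Poisson count with rate $\lambda$ reveals $s=2\sqrt\lambda$ up to a nearly standard normal error, and a rate at position $s$ is charged $\eta s^2/4$. Near $s=x\eta^{-1/2}$ we therefore see unlabelled points with Gaussian errors, each costing $x^2/4$. If such a system contributes $F(x^2/4)$ per unit length, then $G(\eta)$ should be close to $\eta^{-1/2}\int_0^\infty F(x^2/4)\,dx$. The difficulty is at small $x$, where points are cheap and crowd together. We need to know that many points in a bounded interval have very little redundancy.

\section{Overpowering the conditioning}\label{s3}

\subsection{Conditioning on a permutation}

Choose labels $i_1,\dots,i_N$ independently and uniformly from $\{1,\dots,N\}$, and draw the $j$th observation from $f_{i_j}$. The observations are independent, with common density $f=N^{-1}\sum f_i$. Conditioned on the labels being distinct, they have density $\Sym(f_1,\dots,f_N)$. Dividing by the probability of this event gives only
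\[
\Sym(f_1,\dots,f_N)(y)\le\frac{N^N}{N!}\prod_jf(y_j).
\]
The following lemma is much stronger when the $f_i$ are comparable.

\begin{lemma}\label{perm}
With $f=N^{-1}\sum_if_i$ and $f^*=\max_if_i$,
\[
\Sym(f_1,\dots,f_N)(y)\le\prod_{j=1}^N\Big(f(y_j)+\frac{4\log(eN)}Nf^*(y_j)\Big).
\]
\end{lemma}

\begin{proof}
We may assume that every $f(y_j)>0$. The matrix $B_{ij}=f_i(y_j)/(Nf(y_j))$ has column sums $1$, and
\[
\Sym(f_1,\dots,f_N)(y)=\frac{N^N}{N!}\,\per B\ \prod_jf(y_j).
\]
Let $m_j=\max_iB_{ij}$ and $k_j=\lfloor1/m_j\rfloor$, so that $1\le k_j\le N$ and $m_j\le1/k_j\le2m_j$. Column $j$ is a probability vector with entries at most $1/k_j$. It is therefore a convex combination of vectors with $k_j$ entries equal to $1/k_j$ and the rest zero.

Br\`egman's inequality states that a zero--one matrix with column sums $k_1,\dots,k_N$ has permanent at most $\prod(k_j!)^{1/k_j}$. The permanent is linear in each column, and $k!\le ek(k/e)^k$, so
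\[
\per B\le\prod_j\frac{(k_j!)^{1/k_j}}{k_j}\le e^{-N}\prod_j(ek_j)^{1/k_j}.
\]
The factor $e^{-N}$ cancels $N^N/N!\le e^N$. Finally, $t=k_j^{-1}\log(ek_j)$ lies in $(0,1]$, so
\[
(ek_j)^{1/k_j}=e^t\le1+2t\le1+4m_j\log(eN),
\]
and $m_jf(y_j)=f^*(y_j)/N$.
\end{proof}

Once the observations are independent, their common density can be described by a few moments, as in the entropy bounds of Ghosal and van der Vaart (2001).

\begin{theorem}\label{crowd}
Let $f_0$ be a density, and let $\xi$ be a function with $\int\xi f_0=0$ and $\int e^{2|\xi|}f_0\le A$. For $0\le\theta\le1$ let $f_\theta=e^{\theta\xi-\psi(\theta)}f_0$, where $\psi(\theta)$ is the normalizing constant. Then the class
\[
\{\Sym(f_{\theta_1},\dots,f_{\theta_N}):\theta\in[0,1]^N\}
\]
has redundancy at most $K\log^2(N+1)$, where $K$ depends only on $A$.
\end{theorem}

\begin{proof}
It suffices to treat the worst case, with $N\ge1$. Jensen's inequality gives $\psi\ge0$. So, in the notation of Lemma \ref{perm}, $f^*\le e^{|\xi|}f_0$ and
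\[
f=f_0\sum_{k\ge0}m_k\frac{\xi^k}{k!},\qquad m_k=\frac1N\sum_i\theta_i^ke^{-\psi(\theta_i)}\in[0,1].
\]
Put $D=\lceil\log_2N\rceil$ and $u=\sum_{k\le D}N^{-1}\lfloor Nm_k\rfloor\,\xi^k/k!$. Then
\[
|f-uf_0|\le\big(N^{-1}e^{|\xi|}+2^{-D}e^{2|\xi|}\big)f_0\le\frac2Ne^{2|\xi|}f_0 .
\]
Hence the function
\[
g=\Big(u+\frac{2+4\log(eN)}Ne^{2|\xi|}\Big)f_0
\]
satisfies $g\ge f+4N^{-1}\log(eN)f^*$ and $\int g\le1+8AN^{-1}\log(eN)$.

By Lemma \ref{perm}, the member of the class with parameter $\theta$ is at most $\prod_jg(y_j)$. As $\theta$ varies, at most $(N+1)^{D+1}$ different functions $g$ arise. So (\ref{shtarkov}) gives $e^{\hat r}\le(N+1)^{D+1}(eN)^{8A}$.
\end{proof}

\subsection{Small rates}

Rates near zero need a separate argument, because the charge does not limit their number.

\begin{lemma}\label{small}
Fix $K>0$. For $0<\eta\le1/2$ there is a law $Q_0$ on profiles such that
\[
\hat d(P_\lambda,Q_0)\le\eta|\lambda|+O(\log^2(1/\eta))
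\]
uniformly over lists $\lambda$ whose rates are all at most $K$.
\end{lemma}

\begin{proof}
We must bound the sum (\ref{Ghat}), with the supremum restricted to such lists. With $\lambda'=(1+\eta/2)\lambda$,
\[
e^{-\eta|\lambda|}P_\lambda(a)=e^{-\eta|\lambda|/2}(1+\eta/2)^{-|a|}P_{\lambda'}(a).
\]
Under $\lambda'$ we have $\BE Z_j\le|\lambda|v_j$, where $v_j=2(2K)^{j-1}/j!$. Choose $D=O(\log(1/\eta))$ with $\sum_{j>D}v_j\le\eta/4$, and put $h=\sum_{j>D}a_j$. A union bound over the indices whose counts exceed $D$ gives
\[
P_{\lambda'}(a)\le|\lambda|^h\prod_{j>D}\frac{v_j^{a_j}}{a_j!}.
\]
Since $|\lambda|^he^{-\eta|\lambda|/2}\le h!\,(2/\eta)^h$, the restricted sum is at most
\[
\prod_{j\le D}\big(1-(1+\eta/2)^{-j}\big)^{-1}\ \sum_{h\ge0}\Big(\frac2\eta\sum_{j>D}v_j\Big)^h\le2\,(3/\eta)^D .\qedhere
\]
\end{proof}

\section{The limit process}\label{s4}

\subsection{Unlabelled points with Gaussian errors}

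Let $L$ be a positive integer. For $\theta\in[0,L]^N$ put
\[
\varphi_\theta=\Sym\big(\varphi(\cdot-\theta_1),\dots,\varphi(\cdot-\theta_N)\big).
\]
Let $r_L(N)$ be the redundancy of this class, with $r_L(0)=0$. For $\mu>0$ define
\begin{equation}\label{FL}
F_L(\mu)=\log\sum_{N\ge0}e^{r_L(N)-\mu N},\qquad J_L=\frac1L\int_0^\infty F_L(x^2/4)\,dx .
\end{equation}

Theorem \ref{crowd}, with $f_0=\varphi$ and $\xi(x)=Lx$, gives $r_L(N)\le K_L\log^2(N+1)$. Thus $F_L\le h_L$, where
\[
h_L(\mu)=\log\sum_{N\ge0}\exp\big(K_L\log^2(N+1)-\mu N\big).
\]
The function $h_L$ is decreasing. It is $O(\log^2(1/\mu))$ as $\mu\to0$ and $O(e^{-\mu})$ as $\mu\to\infty$. Therefore
\begin{equation}\label{dom}
\int_0^\infty h_L(x^2/4)\,dx<\infty .
\end{equation}

\begin{lemma}\label{free}
The limit $F(\mu)=\lim_{L\to\infty}F_L(\mu)/L=\inf_LF_L(\mu)/L$ exists, and is continuous and nonincreasing in $\mu>0$. Moreover
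\begin{equation}\label{Jdef}
J:=\int_0^\infty F(x^2/4)\,dx=\lim_{L\to\infty}J_L,
\end{equation}
and
\[
(2e)^{-1/2}\le\bar J<\hat J<\infty,\qquad\hat J\ge\zeta(2)/\sqrt2 .
\]
\end{lemma}

\begin{proof}
Divide the points $\theta_i$ between $[0,L]$ and $(L,L+L']$. Rules (R1)--(R3) give
\[
e^{r_{L+L'}(N)}\le\sum_{k=0}^Ne^{r_L(k)+r_{L'}(N-k)},
\]
so $F_{L+L'}\le F_L+F_{L'}$. Hence the limit exists and equals the infimum. It is finite, convex and nonincreasing, and so continuous. Since $0\le F_L/L\le F_1\le h_1$, dominated convergence gives (\ref{Jdef}) and $J<\infty$.

For the worst case, take $\theta=x$ in (\ref{shtarkov}). This gives
\[
e^{\hat r_L(N)}\ge\frac1{N!}\sum_{\sigma\in S_N}\ \prod_{\text{cycles }\gamma\text{ of }\sigma}t_{|\gamma|},
\]
where
\[
t_k=\int_{[0,L]^k}\varphi(x_1-x_2)\cdots\varphi(x_k-x_1)\,dx .
\]
The exponential formula for permutations yields $\hat F_L(\mu)\ge\sum_ke^{-k\mu}t_k/k$. As $L\to\infty$, $t_k/L$ tends to the $k$-fold convolution of $\varphi$ at $0$, which is $(2\pi k)^{-1/2}$. Thus
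\begin{equation}\label{bose}
\hat F(\mu)\ge\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{e^{-k\mu}}{k^{3/2}} .
\end{equation}
Since $\int_0^\infty e^{-kx^2/4}dx=\sqrt{\pi/k}$, we get $\hat J\ge\zeta(2)/\sqrt2$.

For the average case, take the $\theta_i$ independent and uniform on $[0,L]$. The unconditional density of the observations is at most $L^{-N}$. The conditional density is at least $1/N!$ times the product of $\varphi$ over the $N$ actual errors. So the mutual information, and hence $\bar r_L(N)$, is at least
\[
N\log\big(L/\sqrt{2\pi e}\big)-\log N! .
\]
This gives $\bar F(\mu)\ge e^{-\mu}/\sqrt{2\pi e}$ and $\bar J\ge(2e)^{-1/2}$.

Finally, $\bar F\le\hat F$ everywhere. Using the density
\[
q(x)=\frac{\exp\big(-L^{-1/2}\operatorname{dist}(x,[0,L])\big)}{L+2\sqrt L}
\]
as $Q$, we find $\bar r_L(1)\le\log(L+2\sqrt L)-\frac12\log(2\pi e)+L^{-1/2}$. For fixed $L$, we have $e^\mu\bar F_L(\mu)\to e^{\bar r_L(1)}$ as $\mu\to\infty$. Since $\bar F\le\bar F_L/L$ for every $L$, it follows that
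\[
\limsup_{\mu\to\infty}e^\mu\bar F(\mu)\le(2\pi e)^{-1/2}.
\]
Comparison with (\ref{bose}) shows that $\bar F(\mu)<\hat F(\mu)$ for all large $\mu$. So $\bar J<\hat J$.
\end{proof}

\subsection{Blocks of Poisson counts}

For $s\ge L$, consider $N$ independent Poisson counts with rates $(s+\theta_i)^2/4$, where $\theta\in[0,L]^N$. Let $r_{s,L}(N)$ be the redundancy of the class of laws of their multiset, zeros included. Put
\[
F_{s,L}(\mu)=\log\sum_{N\ge0}e^{r_{s,L}(N)-\mu N}.
\]
Replace each count $Y$ by $X=2\sqrt{Y+U}-s$, with $U$ independent and uniform on $[0,1)$. This does not change the redundancy, since $Y$ can be recovered from $X$. Let $g_{s,\theta}$ be the density of the $N$ transformed counts, listed in random order.

\begin{lemma}\label{blocks}
Fix $L$. After increasing $K_L$ if necessary, $r_{s,L}(N)\le K_L\log^2(N+1)$ for all $s\ge L$ and all $N$. For fixed $N$, as $s\to\infty$,
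\begin{equation}\label{llt}
\int\sup_{\theta\in[0,L]^N}|g_{s,\theta}-\varphi_\theta|\to0,\qquad r_{s,L}(N)\to r_L(N).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0$ be the Poisson density with mean $\lambda_0=s^2/4$. Put $u_0=2\log(1+L/s)$ and $\xi(y)=u_0(y-\lambda_0)$. The exponential family in Theorem \ref{crowd} then consists of the Poisson laws with means between $s^2/4$ and $(s+L)^2/4$. Since $\lambda_0u_0^2\le L^2$ and $e^{2u_0}\le16$,
\[
\int e^{\pm2\xi}f_0=\exp\big(\lambda_0(e^{\pm2u_0}-1\mp2u_0)\big)\le e^{32L^2}.
\]
So Theorem \ref{crowd} applies with $A=2e^{32L^2}$, which proves the first assertion.

For $N=1$ and $x>-s$, the density $g_{s,\theta}(x)$ is $(s+x)/2$ times the Poisson probability of $\lfloor(s+x)^2/4\rfloor$. By Stirling's formula it converges to $\varphi(x-\theta)$, uniformly for $\theta\in[0,L]$ and bounded $x$. Each of the Poisson densities is at most $e^{|\xi|}f_0$, so the Cauchy--Schwarz inequality gives
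\[
\int_{|x|>K}\sup_\theta g_{s,\theta}\le\Big(A\int_{|x|>K}g_{s,0}\Big)^{1/2}.
\]
The right side tends to $0$ when $s\to\infty$ and then $K\to\infty$. This proves the first limit in (\ref{llt}) for $N=1$.

For general $N$, replace one factor of the product at a time, using the bounded integrals of the two envelopes, and then average over permutations. The second limit follows from Lemma \ref{cont}.
\end{proof}

\section{Asymptotics of the redundancy}\label{s5}

\begin{theorem}\label{mainthm}
Let $\hat J$ and $\bar J$ be given by (\ref{Jdef}). Then (\ref{main}) and (\ref{consts}) hold, with
\begin{equation}\label{cdef}
\hat c=3(\hat J/2)^{2/3},\qquad\bar c=3(\bar J/2)^{2/3}.
\end{equation}
\end{theorem}

The inequalities (\ref{consts}) follow from Lemma \ref{free}. By Theorem \ref{transfer}, it remains to prove that $\eta^{1/2}G(\eta)\to J$ as $\eta\to0$. We prove the two bounds separately.

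\subsection{The upper bound}\label{s5.1}

Fix $L$. For $b\ge0$, let block $b$ consist of the rates with $bL\le2\sqrt{\lambda_i}<(b+1)L$. For $b\ge1$ let $N_b$ be the number of these rates, and let $\bY_b$ be the multiset of their counts, zeros included. Let $\bY_0$ be the profile of the counts in block $0$. The $\bY_b$ are independent, and together they determine $\bZ$.

For $b\ge1$ put $\mu_b=\eta(bL)^2/4$, so that each rate in block $b$ is charged at least $\mu_b$. Let $Q_{b,N}$ be optimal for the class defining $r_{bL,L}(N)$, and put
\[
Q_b=\sum_Nq_{b,N}Q_{b,N},\qquad
q_{b,N}=\exp\big(r_{bL,L}(N)-\mu_bN-F_{bL,L}(\mu_b)\big).
\]
The divergence of the law of $\bY_b$ from $Q_b$ is at most $F_{bL,L}(\mu_b)+\mu_bN_b$. For block $0$ use the law $Q_0$ of Lemma \ref{small}.

For $(b-1)L\sqrt\eta<x\le bL\sqrt\eta$, Lemma \ref{blocks} gives $F_{bL,L}(\mu_b)\le h_L(x^2/4)$. It also shows that, for fixed $x>0$, this step function of $x$ converges to $F_L(x^2/4)$ as $\eta\to0$. By (\ref{dom}) and dominated convergence,
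\begin{equation}\label{riemann}
\eta^{1/2}\sum_{b\ge1}F_{bL,L}(\mu_b)\to J_L .
\end{equation}

In particular the sum is finite, so under $\bigotimes_{b\ge0}Q_b$ all but finitely many multisets are empty. Let $Q$ be the law of the profile obtained by merging them and discarding zeros. Divergences add over products and do not increase under merging. Hence, for every $\lambda$,
\[
d(P_\lambda,Q)\le\eta|\lambda|+\sum_{b\ge1}F_{bL,L}(\mu_b)+O(\log^2(1/\eta)).
\]
Thus $\limsup\eta^{1/2}G(\eta)\le J_L$. Letting $L\to\infty$ gives $\limsup\eta^{1/2}G(\eta)\le J$.

\subsection{The lower bound}

We now separate the blocks by gaps, so that little is lost when they are merged. Fix integers $L\ge1$, $w\ge2$ and $N_0\ge1$, and put
\[
\ell=L+2w,\qquad\delta=\log\frac{w+1}{w-1}+\frac{4\log w}{w^2}.
\]
For $b\ge1$, block $b$ will contain at most $N_0$ rates, all satisfying $b\ell\le2\sqrt{\lambda_i}\le b\ell+L$. Each is charged at most $\mu_b=\eta(b\ell+L)^2/4$. The windows
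\[
W_b=\{y\in\mathbb Z:\ y\ge0,\ b\ell-w\le2\sqrt y<b\ell+L+w\},\qquad b\ge0,
\]
partition the nonnegative integers, and $0\in W_0$.

In each of the two cases we shall find numbers $S_b(N)\ge0$, not depending on $\eta$, such that $S_b(0)=1$,
\begin{equation}\label{low1}
\liminf_{b\to\infty}S_b(N)\ge e^{r_L(N)-\delta N},
\end{equation}
and
\begin{equation}\label{low2}
G(\eta)\ge\sum_{b\ge1}\log\sum_{N\le N_0}S_b(N)e^{-\mu_bN}-O(1),
\end{equation}
with the error term uniform in $\eta$.

These two facts finish the proof. The terms of the outer sum in (\ref{low2}) are nonnegative, so Fatou's lemma gives
\[
\liminf_{\eta\to0}\eta^{1/2}G(\eta)\ge\frac1\ell\int_0^\infty\log\sum_{N\le N_0}e^{r_L(N)-(x^2/4+\delta)N}\,dx .
\]
Let $N_0\to\infty$ and use $F_L\ge LF$. The lower limit is then at least
\[
\frac L{L+2w}\int_0^\infty F(x^2/4+\delta)\,dx .
\]
Now let $L\to\infty$, and then $w\to\infty$, so that $\delta\to0$. By monotone convergence the limit is $J$.

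\subsubsection{The worst case}

For a multiset $a$ of $N$ elements of $W_b$, take the supremum of its probability over all lists of $N$ rates in block $b$. Let $S_b(N)$ be the sum of these suprema over $a$.

Choose one such multiset $a^b$ for each of finitely many $b\ge1$. The windows are disjoint, so different choices have different unions. Under the combined list of rates, the probability of the union is at least the product of the probabilities of the $a^b$. Thus (\ref{low2}) follows from (\ref{Ghat}), with no error term.

Put $m(x)=\sup_\theta\varphi_\theta(x)$. By (\ref{llt}),
\[
S_b(N)\to\int_{[-w,L+w]^N}m(x)\,dx .
\]
Fix all coordinates except $x_1$. For $t\le L$, the ratio $\varphi(x_1-t)/\varphi(x_1-L)$ is nonincreasing in $x_1$. Positive combinations and suprema preserve this property, so $m(x)/\varphi(x_1-L)$ is nonincreasing in $x_1$. Therefore
\[
\int_{L+w}^\infty m\,dx_1\le\Big(2\int_w^\infty\varphi\Big)\int_L^\infty m\,dx_1\le w^{-2}\int_L^\infty m\,dx_1 .
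\]
The same argument applies to the left of $0$. So restricting one coordinate to $[-w,L+w]$ retains at least a fraction $1-w^{-2}\ge e^{-\delta}$ of the integral. Doing this for each coordinate in turn proves (\ref{low1}).

\subsubsection{The average case}

Take $S_b(N)=\exp(\bar r_{b\ell,L}(N)-\delta N)$. Then (\ref{low1}) follows from Lemma \ref{blocks}.

Fix $B$. Independently for $1\le b\le B$, choose a random list $\Lambda_b$ of rates in block $b$ as follows. Its length $N_b\le N_0$ takes the value $N$ with probability proportional to $S_b(N)e^{-\mu_bN}$. Given $N_b=N$, the list has a finitely supported prior whose mutual information is within $1/B$ of $\bar r_{b\ell,L}(N)$.

Let $\bY_b$ be the multiset of the resulting counts, zeros included. Both $\Lambda_b$ and $\bY_b$ determine $N_b$, so
\[
I(\Lambda_b;\bY_b)\ge H(N_b)+\BE\,\bar r_{b\ell,L}(N_b)-1/B .
\]
By the choice of the law of $N_b$, this gives
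\begin{equation}\label{low3}
I(\Lambda_b;\bY_b)-(\mu_b+\delta)\BE N_b\ge\log\sum_{N\le N_0}S_b(N)e^{-\mu_bN}-\frac1B .
\end{equation}
Let $\Lambda$ be the combined list, let $\bY=(\bY_b)_{b\le B}$, and let $Z_0$ be the number of zero counts. By independence and the chain rule,
\begin{equation}\label{low4}
\sum_bI(\Lambda_b;\bY_b)=I(\Lambda;\bY)\le I(\Lambda;\bZ)+H(Z_0)+H(\bY\mid\bZ,Z_0).
\end{equation}
Here $H(Z_0)\le1+\BE Z_0\le1+N_0\sum_{b\ge1}e^{-b^2/4}=O(1)$.

Given $\bZ$ and $Z_0$, list all the counts in increasing order. To recover $\bY$, it suffices to name the block from which each count came. Suppose that a count $Y$ with rate $\lambda$ in block $b$ falls in the window $W_{b+k}$. Then $|2\sqrt Y-2\sqrt\lambda|\ge|k|w$, and so
\[
\BE|k|\le\frac4{w^2}\,\BE(\sqrt Y-\sqrt\lambda)^2\le\frac4{w^2}\,\frac{\BE(Y-\lambda)^2}\lambda=\frac4{w^2}.
\]
Encode each offset $k$ with the probability distribution $\kappa(k)=\frac{w-1}{w+1}w^{-|k|}$ on $\mathbb Z$. Then $\BE(-\log\kappa(k))\le\delta$. Entropy is at most cross-entropy, so
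\[
H(\bY\mid\bZ,Z_0)\le\delta\sum_b\BE N_b .
\]
Combine this with (\ref{low3}), (\ref{low4}) and (\ref{Gbar}), using $\eta\,\BE|\Lambda|\le\sum_b\mu_b\BE N_b$. Letting $B\to\infty$ gives (\ref{low2}), and completes the proof of Theorem \ref{mainthm}.\qed

\section{Applications}\label{s6}

\subsection{Distinguishing distributions without labels}

For $0<\alpha<1$, let $M_n(\alpha)$ be the largest $M$ for which there are distributions $p_1,\dots,p_M$ and disjoint sets of profiles $A_1,\dots,A_M$ with $P_{n,p_j}(A_j)\ge1-\alpha$ for every $j$. Acharya, Das and Orlitsky (2012) found the exponent $1/3$ in the growth of the logarithm of the number of distinguishable distributions. We now find the leading term.

We use the lemma of Feinstein (1954). Give $p$ a finitely supported prior, let $P$ be the unconditional law of $\bC=\bC(n)$, and put
\[
\imath=\log\frac{P_{n,p}(\bC)}{P(\bC)} .
\]
The lemma states that, for every $M\ge1$ and $\gamma>0$, there are $M$ distributions and $M$ disjoint sets whose error probabilities are all at most $\BP(\imath\le\log M+\gamma)+e^{-\gamma}$. The use of $\imath$ below follows the information spectrum method of Verd\'u and Han (1994).

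\begin{theorem}\label{dist}
For every fixed $\alpha\in(0,1)$, $\ \log M_n(\alpha)\sim\bar c\,n^{1/3}$.
\end{theorem}

\begin{proof}
For the upper bound, fix $L$, and put $t=n+n^{2/3}$ and $\eta=(\bar J_L/2n)^{2/3}$. Under hypothesis $j$ use the rates $\lambda=tp_j$, and observe the tuple $\bY=(\bY_b)_{b\ge0}$ of Section \ref{s5.1}. When $T\ge n$, deleting $T-n$ observations at random produces a profile with law $P_{n,p_j}$. So there is a randomized test based on $\bY$ that, under each $j$, accepts $j$ with probability at least $1-\alpha-o(1)$.

Form $Q^*=\bigotimes_bQ_b$ as in Section \ref{s5.1} for the average case, with one change. In place of $Q_{b,N}$ use the mixture $(1-1/n)\bar Q_{b,N}+\hat Q_{b,N}/n$ of the two optimal laws.

For $b\ge1$, let $X_b$ be the log-likelihood ratio of $\bY_b$ against this mixture, with $N=N_b$. The $X_b$ are independent, and $X_b=0$ if $N_b=0$. Every rate in block $b$ is at least $b^2/4$. Hence $N_b\le4t$, and at most $(12t)^{1/3}$ of these blocks are nonempty. For $n\ge2$,
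\[
\BE X_b\le\bar r_{bL,L}(N_b)+\frac2n,\qquad X_b\le\log n+K_L\log^2(4t+1),\qquad\BE e^{-X_b}\le1 .
\]
The last two bounds show that $\operatorname{var}X_b=O(\log^4n)$, so $\sum_bX_b$ has variance $O(n^{1/3}\log^4n)$.

The full log-likelihood ratio against $Q^*$ is $\sum_{b\ge1}(X_b-\log q_{b,N_b})$ plus the term from block $0$, which Lemma \ref{small} bounds from above. By Chebyshev's inequality it exceeds
\[
\tau=\eta t+\sum_{b\ge1}\bar F_{bL,L}(\mu_b)+n^{1/4}
\]
with probability $o(1)$, uniformly in $j$. It follows that
\[
1-\alpha-o(1)\le e^\tau Q^*(\text{the test accepts }j).
\]
Summing over $j$ and using (\ref{riemann}),
\[
\log M_n(\alpha)\le\tau+O(1)=\big(3(\bar J_L/2)^{2/3}+o(1)\big)n^{1/3}.
\]
Letting $L\to\infty$ proves the upper bound, for every $\alpha<1$.

For the lower bound, choose a finitely supported prior with $\BE\imath\ge\bar R_n-1$, and put $V_n=\imath/n^{1/3}$. By Theorem \ref{mainthm}, $\BE V_n\to\bar c$.

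For each $\epsilon>0$ we have $\BP(V_n>\bar c+\epsilon)\to0$. Otherwise Feinstein's lemma would give, along a subsequence, at least $\exp((\bar c+\epsilon/2)n^{1/3})$ distributions with error probabilities bounded away from $1$. This contradicts the upper bound.

If $\hat Q$ is optimal for $\hat R_n$, then $\imath\le\hat R_n+\log(\hat Q(\bC)/P(\bC))$. Markov's inequality gives $\BP(\imath>\hat R_n+x)\le e^{-x}$. Since $\hat R_n=O(n^{1/3})$, the positive parts of the $V_n$ are uniformly integrable. Hence $\BE(V_n-\bar c)^+\to0$. Together with $\BE V_n\to\bar c$, this shows that $V_n\to\bar c$ in probability. Feinstein's lemma now gives $\log M_n(\alpha)\ge(\bar c-o(1))n^{1/3}$.
\end{proof}

\subsection{Prediction}

In the sequential problem of Orlitsky, Santhanam and Zhang (2003), one assigns probabilities at each step to the values already seen and to the arrival of a new value. Such a rule is the same thing as a law on infinite patterns.

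For each $n$, take the law on patterns of length $n$ that attains $\hat R_n$, and extend it by declaring all later values new. Mix these laws with weights $1/(n(n+1))$. For every $n$, every $p$ and every pattern, the logarithmic loss of the resulting rule exceeds that of the true law by at most $\hat R_n+\log(n(n+1))$. By definition, no rule has worst-case excess loss below $\hat R_n$. So the optimal excess loss is $(\hat c+o(1))n^{1/3}$, and one rule attains it without knowing $n$ in advance.

\section{References}

\begin{verse}

\AA BERG, J., SHTARKOV, Y.M. and SMEETS, B.J.M. (1997) Multialphabet coding with separate alphabet description. {\em Proc. Compression and Complexity of Sequences}, 56--65.

ACHARYA, J., DAS, H. and ORLITSKY, A. (2012) Tight bounds on profile redundancy and distinguishability. {\em Advances in Neural Information Processing Systems} 25.

ACHARYA, J., DAS, H., JAFARPOUR, A., ORLITSKY, A. and SURESH, A.T. (2013) Tight bounds for universal compression of large alphabets. {\em Proc. IEEE Int. Symp. Inform. Theory}, 2875--2879.

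ANARI, N., CHARIKAR, M., SHIRAGUR, K. and SIDFORD, A. (2021) The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood. {\em Proc. 34th Conference on Learning Theory}.

ARRATIA, R. and TAVAR\'E, S. (1994) Independent process approximations for random combinatorial structures. {\em Adv. Math.} 104, 90--154.

BR\`EGMAN, L.M. (1973) Some properties of nonnegative matrices and their permanents. {\em Soviet Math. Dokl.} 14, 945--949.

FEINSTEIN, A. (1954) A new basic theorem of information theory. {\em IRE Trans. Inform. Theory} 4, 2--22.

GARIVIER, A. (2009) A lower-bound for the maximin redundancy in pattern coding. {\em Entropy} 11, 634--642.

GHOSAL, S. and van der VAART, A.W. (2001) Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. {\em Ann. Statist.} 29, 1233--1263.

HAN, Y. and NILES-WEED, J. (2024) Approximate independence of permutation mixtures. arXiv:2408.09341.

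JEVTI\'C, N., ORLITSKY, A. and SANTHANAM, N.P. (2005) A lower bound on compression of unknown alphabets. {\em Theoret. Comput. Sci.} 332, 293--311.

KEMPERMAN, J.H.B. (1974) On the Shannon capacity of an arbitrary channel. {\em Indag. Math.} 77, 101--115.

KOHLBECKER, E.E. (1958) Weak asymptotic properties of partitions. {\em Trans. Amer. Math. Soc.} 88, 346--365.

ORLITSKY, A. and SANTHANAM, N.P. (2004) Speaking of infinity. {\em IEEE Trans. Inform. Theory} 50, 2215--2230.

ORLITSKY, A., SANTHANAM, N.P. and ZHANG, J. (2003) Always Good Turing: asymptotically optimal probability estimation. {\em Science} 302, 427--431.

ORLITSKY, A., SANTHANAM, N.P. and ZHANG, J. (2004) Universal compression of memoryless sources over unknown alphabets. {\em IEEE Trans. Inform. Theory} 50, 1469--1481.

SHAMIR, G.I. (2006) Universal lossless compression with unknown alphabets: the average case. {\em IEEE Trans. Inform. Theory} 52, 4915--4944.

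SHTARKOV, Y.M. (1987) Universal sequential coding of single messages. {\em Probl. Inform. Transm.} 23, 175--186.

SOULES, G.W. (2003) New permanental upper bounds for nonnegative matrices. {\em Linear Multilinear Algebra} 51, 319--337.

VERD\'U, S. and HAN, T.S. (1994) A general formula for channel capacity. {\em IEEE Trans. Inform. Theory} 40, 1147--1157.

\end{verse}

\end{document}
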